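\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\err}{\mathcal E_k}

\title[Loop insertion and downward deviations]{Loop insertion and sharp downward deviations for maximum local time of transient random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that a transient random walk visits no site more than $k$ times in $n$ steps. For simple random walk on $\Z^d$, $d\ge3$, and $k$ of order $\log n$, Li and Zheng showed that it equals $\exp\{-(1+o(1))\gamma n(1-\gamma)^k\}$, where $\gamma$ is the escape probability. We prove their lower bound for every transient walk on a countable group, uniformly in $n$, and characterize when the asymptotic formula holds. For simple random walk we compute the second term of the exponent. For $d\ge4$ we also show that the probability is purely exponential in $n$, up to a factor $1+o(1)$, in a range containing that of Li and Zheng. The main tool is a correlation inequality obtained by inserting loops into the path.
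\end{abstract}

\maketitle

\section{Introduction}

The number of visits that a random walk pays to its favorite site measures how unevenly it covers its range. Let $S_n=X_1\cdots X_n$ be a random walk with i.i.d.\ increments on a countable group $\Gamma$, started at the identity $o$, and put
\[
\xi(n,x):=\#\{0\le t\le n:S_t=x\},\qquad \xi^*(n):=\max_x\xi(n,x),\qquad Z_n=Z_n(k):=\P(\xi^*(n)\le k).
\]
Let $\tau$ be the first return time to $o$, and set
\[
q:=\P(\tau<\infty),\qquad\gamma:=1-q,\qquad\alpha:=-1/\log q .
\]
We assume throughout that $0<q<1$.

For simple random walk on $\Z^d$, $d\ge3$, Erd\H os and Taylor \cite{ET} proved that $\xi^*(n)/\log n\to\alpha$ almost surely. Li and Zheng recently determined the downward deviations: for $\beta\in(0,1]$ and $u\in\mathbb R$,
\begin{equation}\label{eq:LZ}
Z_n(k)=\exp\{-(1+o(1))\gamma nq^k\},\qquad k=\lfloor\beta\alpha\log n+u\rfloor .
\end{equation}
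The upper bound is \cite[Theorem 1.2]{LZ1}. The lower bound is the main theorem of \cite{LZ2}, where it is derived from a loop-pruning decomposition of the path. Both papers also discuss moderate deviations, and they anticipate an extension to finite-range walks. We know of no stronger result.

Formula \eqref{eq:LZ} raises three questions. For which walks and which levels is it true? How large is the error in the exponent? What is the asymptotic behavior of the probability itself? To address them it is useful to note that $Z_{n+m}\le Z_nZ_m$, so that
\begin{equation}\label{eq:lambda}
\lambda_k:=-\lim_{n\to\infty}\frac1n\log Z_n(k)\quad\text{exists, and}\quad Z_n(k)\ge e^{-\lambda_kn}\ \text{ for all }n.
\end{equation}
On $\Z^d$, the number $2de^{-\lambda_k}$ is the connective constant of the generalized self-avoiding walks studied numerically in \cite{GBF}.

\subsection{Main results}

A \emph{loop} is a path from $o$ to $o$ with positive length and positive probability. Let $H$ be the set of sites visited by every loop, and let
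\[
\gamma_*:=\P(S_n\notin H\text{ for all }n\ge1)\le\gamma .
\]
The set $H$ is a finite subgroup (Lemma \ref{lem:H}). It is trivial if $\Gamma$ is torsion-free or the walk is symmetric, and then $\gamma_*=\gamma$. In particular $\gamma_*=\gamma$ for every walk on $\Z^d$.

The lower bound needs no hypothesis on the walk and no relation between $n$ and $k$.

\begin{theorem}\label{thm:lower}
For every transient walk there is a sequence $\delta_k\to0$ such that
\[
Z_n(k)\ge\exp\{-(1+\delta_k)\gamma_*nq^k\}\qquad\text{for all }n\ge0,\ k\ge1 .
\]
\end{theorem}

The next theorem says exactly when this bound is sharp, that is, when
\begin{equation}\label{eq:formula}
Z_n(k)=\exp\{-(1+o(1))\gamma_*nq^k\}.
\end{equation}
Put $\varepsilon(m):=\E[\min(\tau/m,1);\tau<\infty]$.

\begin{theorem}\label{thm:iff}
For a transient walk, the following are equivalent:
\begin{enumerate}
\item[(a)] $\P(m<\tau<\infty)=o(1/\log m)$ as $m\to\infty$;
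\item[(b)] for all $\beta\in(0,1]$ and $u\in\mathbb R$, \eqref{eq:formula} holds as $n\to\infty$ with $k=\lfloor\beta\alpha\log n+u\rfloor$.
\end{enumerate}
Under \textup{(a)} we have $\lambda_k\sim\gamma_*q^k$, and \eqref{eq:formula} holds along a sequence of pairs $(n,k)$ with $k\to\infty$ if and only if $k\varepsilon(n)\to0$.
\end{theorem}

For simple random walk the last condition reads $n\gg k^2$ if $d=3$, $n\gg k\log k$ if $d=4$, and $n\gg k$ if $d\ge5$. Thus \eqref{eq:LZ} remains true however slowly $k$ tends to infinity.

We next identify the error term in \eqref{eq:LZ}.

\begin{theorem}\label{thm:second}
Consider simple random walk on $\Z^d$, $d\ge3$, and put
\[
\rho:=\frac{2q}{1+q},\qquad p_k:=\frac{2d}{\sqrt{\pi k}}\,\rho^{2k+1}.
\]
As $k\to\infty$, we have $\lambda_k=\gamma q^k-(1+o(1))p_k$ and, uniformly in $n\ge0$,
\[
\log Z_n(k)=-\gamma nq^k+np_k+o(1+np_k).
\]
\end{theorem}

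Let $\beta_d:=\log q/(2\log\rho)\in(1/2,1)$; for instance, $\beta_3\approx0.795$. At the levels in \eqref{eq:LZ} we have $np_k\asymp n^{1-\beta/\beta_d}/\sqrt{\log n}$. This gives a threshold for removing the $o(1)$ from the exponent.

\begin{corollary}\label{cor:threshold}
For simple random walk and $k=\lfloor\beta\alpha\log n+u\rfloor$, we have $Z_n(k)\sim\exp\{-\gamma nq^k\}$ if and only if $\beta\ge\beta_d$.
\end{corollary}

In dimensions $d\ge4$ there is no threshold once $\gamma q^k$ is replaced by $\lambda_k$.

\begin{theorem}\label{thm:exact}
Consider simple random walk on $\Z^d$, $d\ge4$. There is $c>0$ such that, for all large $k$,
\[
e^{-\lambda_kn}\le Z_n(k)\le(1+e^{-ck})\,e^{-\lambda_kn}
\]
for all $n$ if $d\ge5$, and for all $n\le\exp(e^{ck})$ if $d=4$. In particular, $Z_n(k)\sim e^{-\lambda_kn}$ in the setting of \eqref{eq:LZ} for every $\beta\in(0,1]$.
\end{theorem}

\subsection{Loop insertion and lower-bound strategy}

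We impose the constraints one site at a time, in the order in which the walk discovers the sites. Conditioning a new site to be revisited $k$ times amounts to inserting $k$ independent excursions into an unconditioned path. This can only increase the local times at older sites. Hence, given the older constraints, the new one fails with probability at most $q^k$. The resulting inequality (Proposition \ref{prop:key}) charges a factor $1-q^k$ for each site of the range, and H\"older's inequality converts this into a cost per step.

Sequential conditioning of this kind underlies the lopsided local lemma of Erd\H os and Spencer \cite{ES}. For $k=1$ our inequality gives the lower bound $2d\gamma$ on the connective constant of self-avoiding walk, which Hara, Slade and Sokal \cite[(2.31)]{HSS} proved by loop erasure and restoration. The upper bound in Theorem \ref{thm:iff} follows the block and second-moment scheme of \cite{LZ1}.

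The correction $p_k$ is the density of pairs of neighboring sites that are both visited more than $k$ times. Such a pair should be charged only once, and a refined insertion inequality achieves this. Theorem \ref{thm:exact} rests on the lace expansion of Brydges and Spencer \cite{BS}, applied to a $(k+1)$-body interaction.

\begin{remark}[Scope]
The renewal equation gives $\varepsilon(m)\asymp\sum_j\P(S_j=o)\min(j/m,1)$. So (a) holds whenever $\P(S_j=o)=O(j^{-3/2})$. This covers all walks on $\Z^d$ of genuine dimension at least three, with no moment assumption \cite[\S7]{Spitzer}, and simple random walk on every transient Cayley graph \cite{Woess}. It also covers all transient finite-range walks on $\Z^d$, as anticipated in \cite[Remark 1.2]{LZ2}. Condition (a) fails for a symmetric walk on $\Z$ with $\P(X_1=x)\asymp x^{-2}\log^2|x|$, for which Fourier inversion gives $\varepsilon(m)\asymp1/\log m$.

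The constant $\gamma_*$ can be smaller than $\gamma$. On $\Z\times\Z/2\Z$, with steps $(0,1)$ and $(1,0)$ of probabilities $p$ and $1-p$, one has $\gamma=1-p^2$ and $\gamma_*=1-p$.

We do not prove an analogue of Theorem \ref{thm:exact} for $d=3$. There our results determine $Z_n(k)$ up to a factor $1+o(1)$ for $\beta\ge\beta_3$, and otherwise give two terms of its logarithm. The numerical evidence of \cite{GBF} suggests that for very large $n$ a power of $n$ appears, with the exponent of three-dimensional self-avoiding walk.
\end{remark}

\subsection{Organization}
Section \ref{sec:insertion} contains the insertion inequality and a two-point estimate. Theorems \ref{thm:lower} and \ref{thm:iff} are proved in Section \ref{sec:general}, Theorem \ref{thm:second} in Section \ref{sec:second}, and Theorem \ref{thm:exact} in Section \ref{sec:exact}. Constants $c,C>0$ depend only on the law of the walk.

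\section{Loop insertion}\label{sec:insertion}

\subsection{Basic definitions}
Write $\ell(x):=\xi(\infty,x)$. Let $I_t$ be the indicator that $t$ is the time of the first visit to the coset $S_tH$, and let $R_n:=\sum_{t=0}^nI_t$. When $H$ is trivial, $R_n$ is the size of the range. Let $E_t$ be the event that the walk returns to $S_t$ at least $k$ times after time $t$.

\begin{lemma}\label{lem:H}
The set $H$ is a finite subgroup, and $\E I_t\downarrow\gamma_*>0$. Almost surely, if $x$ is the first site of $xH$ to be visited, then $\xi(n,y)\le\xi(n,x)$ for all $y\in xH$ and all $n$.
\end{lemma}

\begin{proof}
The set $H$ is finite because it lies in a loop. Let $y,y'\in H$. Every loop visits $y$. Its cyclic shift starting at $y$ is the translate by $y$ of a loop, and so visits $yy'$. Thus $H$ is closed under products, hence a subgroup. Between two visits to a site $y$ the walk visits all of $yH$, which gives the last assertion.

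Counting cosets by their last visit before time $n$ gives $\E R_n=\sum_{t=0}^n\P(S_1,\dots,S_t\notin H)$ for every $n$. Therefore $\E I_t=\P(S_1,\dots,S_t\notin H)\downarrow\gamma_*$. Finally, $\gamma_*>0$ because the walk makes a last visit to $H$.
\end{proof}

\subsection{The insertion inequality}
For a loop $\omega$, let $S\triangleleft_t\omega$ be the trajectory obtained by inserting the increments of $\omega$ after time $t$; the notation is borrowed from \cite{LZ2}. Let $\Omega$ be the concatenation of $k$ independent copies of $S[0,\tau]$ conditioned on $\tau<\infty$. We take $\Omega$ independent of $S$ and write $|\Omega|$ for its length. By the strong Markov property, for every nonnegative functional $F$,
\begin{equation}\label{eq:insert}
\E[F(S);E_t]=q^k\,\E[F(S\triangleleft_t\Omega)].
\end{equation}
Call $F$ \emph{$t$-decreasing} if $F(S\triangleleft_t\omega)\le F(S)$ for every trajectory and every loop $\omega$. For such $F$, \eqref{eq:insert} gives
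\begin{equation}\label{eq:corr}
\E[F;E_t^{\rm c}]\ge(1-q^k)\,\E F .
\end{equation}

\begin{proposition}\label{prop:key}
For all $n\ge0$ and $k\ge1$,
\[
\E\big[(1-q^k)^{-R_n};\,\xi^*(n)\le k\big]\ge1 .
\]
In particular, $\lambda_k\le-\log(1-q^k)$.
\end{proposition}

\begin{proof}
Set $W_{-1}:=1$ and
\[
W_t:=\prod_{s\le t:\ I_s=1}\frac{\1\{\ell(S_s)\le k\}}{1-q^k}.
\]
An insertion at time $t$ leaves $S[0,t]$ unchanged and decreases no local time. So $W_{t-1}I_t$ is $t$-decreasing. On $\{I_t=1\}$ the event $\{\ell(S_t)\le k\}$ coincides with $E_t^{\rm c}$. By \eqref{eq:corr},
\[
\E[W_tI_t]=(1-q^k)^{-1}\E[W_{t-1}I_t;E_t^{\rm c}]\ge\E[W_{t-1}I_t].
\]
On $\{I_t=0\}$ we have $W_t=W_{t-1}$. Hence $\E W_n\ge1$. By Lemma \ref{lem:H}, $W_n\le(1-q^k)^{-R_n}\1\{\xi^*(n)\le k\}$ almost surely.
\end{proof}

\subsection{Pairs of thick points}
For $y\ne o$, let $s_y$ be the probability that the walk returns to $o$ before visiting $y$, and set
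\[
\rho_y:=s_y+\sqrt{(1-s_y)(q-s_y)} .
\]

\begin{lemma}\label{lem:pair}
We have $q\le\rho_y\le\sqrt q$ and $\sup_{y\notin H}\rho_y<\sqrt q$. If $t\ge1$, $\mathcal Y\subset\Gamma\setminus\{o\}$ and $\bar\rho:=\sup_{y\in\mathcal Y}\rho_y$, then
\begin{equation}\label{eq:pair}
\P(S_t\in\mathcal Y,\ E_0\cap E_t)\le2(k+1)^2\bar\rho^{\,2k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=s_y\le q$. Clearly $\rho_y\ge q$. The identity
\[
(\sqrt q-s)^2-(1-s)(q-s)=s(1-\sqrt q)^2
\]
shows that $\rho_y\le\sqrt q$, with strict inequality if $s>0$. Fix a loop $\omega$. For $y$ outside $\omega$, $s_y$ is at least the probability of $\omega$. For each of the finitely many other $y\notin H$, we have $s_y>0$ by the definition of $H$. So $\inf_{y\notin H}s_y>0$, and the second assertion follows by continuity.

The successive visits to $\{o,y\}$ form a killed Markov chain with matrix $M=\left(\begin{smallmatrix}s&a\\ b&s'\end{smallmatrix}\right)$. Both diagonal entries of $(I-M)^{-1}$ equal $1/\gamma$. This forces $s'=s$ and $ab=(1-s)(q-s)$. By the binomial theorem, the diagonal entries of $M^m$ are at most $\rho_y^m$, and the other two entries are at most $m\rho_y^{m-1}$. Hence, from either starting point,
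\[
\P(\ell(o)+\ell(y)>m)\le(m+1)\rho_y^{m-1}.
\]
Let $J:=\min(\xi(t-1,o),k+1)$, so that $\P(J=i)\le q^{i-1}\le\bar\rho^{\,i-1}$. On the event in \eqref{eq:pair}, the walk makes at least $2k+2-J$ visits to $\{o,S_t\}$ from time $t$ on. By the Markov property, its probability is at most $\sum_{i=1}^{k+1}\bar\rho^{\,i-1}(2k+2)\bar\rho^{\,2k-i}$.
\end{proof}

\section{Proof of Theorems \ref{thm:lower} and \ref{thm:iff}}\label{sec:general}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $h:=-\log(1-q^k)$, and fix $\nu>1$ and an integer $L\ge1$. The variable $R_{mL}$ is at most a sum of $m$ independent copies of $R_L$. Proposition \ref{prop:key} and H\"older's inequality therefore give
\[
1\le Z_{mL}^{\,\nu-1}\,\E e^{\nu hR_{mL}}\le Z_{mL}^{\,\nu-1}\big(\E e^{\nu hR_L}\big)^m .
\]
Letting $m\to\infty$, we obtain $(\nu-1)\lambda_k\le L^{-1}\log\E e^{\nu hR_L}$. Since $R_L$ is bounded and $h\sim q^k$,
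\[
\limsup_{k\to\infty}\frac{\lambda_k}{q^k}\le\frac{\nu}{\nu-1}\cdot\frac{\E R_L}{L}.
\]
The right side tends to $\gamma_*$ as $\nu,L\to\infty$. Now apply \eqref{eq:lambda}.
\end{proof}

\subsection{Sharpness}
Let $N_n$ count the times $t\le n$ such that $I_t=1$ and $\xi(n,S_t)>k$. By Lemma \ref{lem:H}, $Z_n=\P(N_n=0)$.

\begin{lemma}\label{lem:first}
As $n\to\infty$, uniformly in $k$,
\[
1-\frac{k\varepsilon(n)}q\le\frac{\E N_n}{\gamma_*nq^k}\le e^{-k\varepsilon(n)/2}+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:insert}, $\E N_n=q^k\sum_{t=0}^n\E I_t\,\P(|\Omega|\le n-t)$. Since $\E I_t\downarrow\gamma_*$, the ratio in the statement exceeds $\E(1-|\Omega|/n)_+$ by a nonnegative quantity that is $o(1)$ uniformly in $k$. Write $|\Omega|=\sigma_1+\dots+\sigma_k$ as the sum of the excursion lengths, and note that $\E\min(\sigma_1/n,1)=\varepsilon(n)/q$. We have
\[
1-\sum_{i=1}^k\min(\sigma_i/n,1)\le(1-|\Omega|/n)_+\le\prod_{i=1}^ke^{-\sigma_i/n}.
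\]
Take expectations and use $e^{-x}\le1-\frac12\min(x,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Condition (a) is equivalent to $\varepsilon(m)=o(1/\log m)$, because
\[
\P(m<\tau<\infty)\le\varepsilon(m)\le m^{-1/2}+\P(\sqrt m<\tau<\infty).
\]

\emph{Sufficiency.} Assume (a), $k\to\infty$ and $k\varepsilon(n)\to0$. Let $\bar\rho:=\sup_{y\notin H}\rho_y$, and choose $\delta>0$ with $e^\delta\bar\rho^{\,2}<q$. Set $m:=\lceil ne^{-\delta k}\rceil$ and $L:=\lfloor n/m\rfloor\le e^{\delta k}$. Either $L=n$ or $L\ge\lfloor e^{\delta k}/2\rfloor$. In both cases $k\varepsilon(L)\to0$, $L\to\infty$ and $mL\sim n$. Two times counted by $N_L$ correspond to different cosets, so Lemma \ref{lem:pair} gives
\[
\E\binom{N_L}2\le2L^2(k+1)^2\bar\rho^{\,2k-1}=o(Lq^k).
\]
By Bonferroni's inequality and Lemma \ref{lem:first}, $Z_L\le1-(1-o(1))\gamma_*Lq^k$. The bound $Z_n\le Z_L^m$ and Theorem \ref{thm:lower} now give \eqref{eq:formula}. This proves (b). Taking $n=\lceil q^{-k}\rceil$ in \eqref{eq:lambda} gives $\lambda_k\ge(1-o(1))\gamma_*q^k$, and hence $\lambda_k\sim\gamma_*q^k$.

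\emph{Necessity.} Suppose that $n\to\infty$ along a sequence on which $k\varepsilon(n)\ge c_0>0$ and $nq^k\le\delta<1/2$. Since $Z_n\ge1-\E N_n$, Lemma \ref{lem:first} gives
\[
-\log Z_n\le\frac{\E N_n}{1-\E N_n}\le\frac{e^{-c_0/2}+o(1)}{1-2\delta}\,\gamma_*nq^k .
\]
This contradicts \eqref{eq:formula} if $\delta$ is small enough in terms of $c_0$.

If (a) fails, take $k=\lfloor\alpha\log n+u\rfloor$. Along a subsequence, $k\varepsilon(n)\ge c_0$ for large $n$, with $c_0$ independent of $u$. Also $nq^k\le q^{u-1}$. Hence (b) fails for large $u$.

Finally, assume (a), and let $k\to\infty$ with $k\varepsilon(n)\ge c_0$. If $n$ stays bounded, then $Z_n=1$ eventually. If $n\to\infty$, then (a) forces $\log n=o(k)$, so $nq^k\to0$. In both cases \eqref{eq:formula} fails.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

From now on $S$ is simple random walk on $\Z^d$, $d\ge3$, and $k$ is large. Let $\mathcal N$ be the set of neighbors of $0$, and let $g$ be the Green function. We use the standard bounds $\P(S_m=x)\le Cm^{-d/2}$ and $g(x)\le C|x|^{2-d}$ \cite{LL}. We also use Watson's value $g(0)=1.516\ldots$ for $d=3$ \cite{Watson}, for which $q=0.340\ldots$.

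\subsection{Reduction to two propositions}
The matrix $M$ in the proof of Lemma \ref{lem:pair} is now symmetric, with eigenvalues $s\pm a$, and $(I-M)^{-1}$ has eigenvalues $g(0)\pm g(y)$. This gives the two-point law of \cite[(4.1)]{CFRRS}:
\begin{equation}\label{eq:geom}
\rho_y=1-\frac1{g(0)+g(y)},\qquad\P(\ell(0)+\ell(y)>m)=\rho_y^m .
\end{equation}
For $y\in\mathcal N$ we have $g(y)=g(0)-1$, so $\rho_y=\rho$ and $s=a=\rho/2$. For $|y|_1\ge2$, the value $g(y)$ is $g(0)-1$ times the probability of hitting $\mathcal N$ from $y$. This probability is less than one and tends to zero as $y\to\infty$. Thus
\[
\rho_2:=\sup_{|y|_1\ge2}\rho_y<\rho,\qquad\rho_y\le q+C/|y|_1 .
\]
Set
\[
r:=\lceil q^{-2k/d}\rceil,\qquad\err:=k^{d+1}\big(q^{(2-2/d)k}+\rho_2^{2k}\big).
\]
Then
\begin{equation}\label{eq:small}
rq^k\to0,\qquad\err=o(p_k),\qquad p_k=o(q^k).
\end{equation}
Only the middle relation needs an argument. It follows from $q^{1-1/d}<\rho$, that is, from $q^{1/d}>(1+q)/2$. The difference of the last two quantities is concave in $q$ and vanishes at $q=1$, so it suffices to check the inequality at a lower bound for $q$. For $d=3$, use $q>1/4$ and $4^{-1/3}>5/8$. For $d\ge4$, use $q\ge1/(2d)$ and $(2d)^{-1/d}\ge8^{-1/4}>9/16$.

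Extend $S$ to a two-sided walk. The quantities $\ell$, $\xi$ and $I_t$ still refer to nonnegative times. Let $\ell_\Omega(y)$ be the number of visits of $\Omega$ to $y$. For $t\in\Z$ and a window size $w\in\{r,\infty\}$, define
\begin{align*}
\xi_t^w(y)&:=\#\{m:|m-t|\le w,\ S_m=S_t+y\},\qquad\mathcal P_t^w:=\{S_m-S_t:t-w\le m<t\},\\
B_t^w&:=\big\{0\notin\mathcal P_t^w,\ \ \xi_t^w(0)>k,\ \ \xi_t^w(y)\le k\ \text{ for all }y\in\mathcal P_t^w\cap\mathcal N\big\},\\
Y_t^w&:=\1\{0\notin\mathcal P_t^w\}\ \P\big(\xi_t^w(y)+\ell_\Omega(y)\le k\ \text{ for all }y\in\mathcal P_t^w\cap\mathcal N\ \big|\ S\big).
\end{align*}
Call a site \emph{thick} if it is visited more than $k$ times. Then $B_t^w$ says that, within the window, a thick site is discovered at time $t$ and none of its previously visited neighbors is thick. By \eqref{eq:insert},
\[
\theta_k:=\P(B_0^\infty)=q^k\,\E Y_0^\infty\le q^k .
\]

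\begin{proposition}\label{prop:theta}
As $k\to\infty$, $\theta_k=\gamma q^k-(1+o(1))p_k$.
\end{proposition}

\begin{proposition}\label{prop:approx}
For all $n\ge0$, $\ |\log Z_n+n\theta_k|\le C(n\err+rq^k)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:second} assuming Propositions \ref{prop:theta} and \ref{prop:approx}]
Letting $n\to\infty$ in Proposition \ref{prop:approx} gives $\lambda_k=\theta_k+O(\err)$. Both assertions now follow from \eqref{eq:small}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:theta}}
Let $T_y$ be the first time at which the two-sided walk visits $y$. The event that $T_0=0$ and $0$ is thick has probability $\gamma q^k$. We obtain $B_0^\infty$ from it by removing the events
\[
D_y:=\{T_y<T_0=0,\ \text{both $0$ and $y$ are thick}\},\qquad y\in\mathcal N .
\]
Distinct $y,y'\in\mathcal N$ satisfy $|y-y'|_1=2$. By \eqref{eq:geom}, each half of the walk makes at least $i$ visits to $\{y,y'\}$ with probability at most $\rho_2^{i-1}$. The two halves are independent, so
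\[
\P(D_y\cap D_{y'})\le(2k+3)\rho_2^{2k}=o(p_k).
\]
By Bonferroni's inequalities, it remains to show that $2d\,\P(D_y)\sim p_k$.

Decompose according to the value of $T_y$ and move the origin of time to $T_y$. The past must then avoid a fixed pair of neighbors, which has probability $1-\rho$. By symmetry,
\[
\P(D_y)=(1-\rho)\,\P(\ell(0)>k,\ \ell(y)>k).
\]
Since $s=a=\rho/2$, we have
\[
\P(\ell(0)=i+1,\ \ell(y)=j)=(1-\rho)\rho^{i+j}\,2^{-i-j}\binom{i+j}i ;
\]
see \cite{CFR} for joint laws of this type. Sum over $i\ge k$ and $j\ge k+1$. The factor $2^{-i-j}\binom{i+j}i$ is at most $C/\sqrt k$, and it is asymptotic to $1/\sqrt{\pi k}$ when $i-k$ and $j-k$ are fixed. Dominated convergence gives $\P(D_y)\sim\rho^{2k+1}/\sqrt{\pi k}$. \qed

\subsection{Preliminaries for Proposition \ref{prop:approx}}
We first refine Proposition \ref{prop:key}. For $t\ge0$ put
\[
\phi_t:=I_t\ \P\big(\ell(S_t+y)+\ell_\Omega(y)\le k\ \text{ for all }y\in\mathcal N\text{ with }S_t+y\in S[0,t-1]\ \big|\ S\big).
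\]
Note that $\phi_t\le Y_t^r$ for $t\ge r$.

\begin{lemma}\label{lem:refined}
With $\eta:=q^k/(1-q^k)$,
\[
\E\Big[\prod_{t=0}^n(1+\eta\phi_t);\ \xi^*(n)\le k\Big]\ge1 .
\]
\end{lemma}

\begin{proof}
Let $W_t:=\prod_{s=0}^t\1\{\ell(S_s)\le k\}(1+\eta\phi_s)$ and $W_{-1}:=1$. For $s\le t$ the functional $\phi_s$ is $t$-decreasing. Hence so are $W_{t-1}$ and $W_{t-1}\phi_t$. Since $W_t=W_{t-1}$ when $I_t=0$,
\[
\E W_t-\E W_{t-1}=\eta\,\E[W_{t-1}\phi_t;E_t^{\rm c}]-\E[W_{t-1}I_t;E_t].
\]
By \eqref{eq:corr}, the first term is at least $q^k\E[W_{t-1}\phi_t]$. By \eqref{eq:insert}, the subtracted term equals $q^k\E[I_tW_{t-1}(S\triangleleft_t\Omega)]$. Now $W_{t-1}(S\triangleleft_t\Omega)$ is at most $W_{t-1}(S)$, and it vanishes unless the event in the definition of $\phi_t$ occurs. So the subtracted term is at most $q^k\E[W_{t-1}\phi_t]$. Therefore $\E W_n\ge1$.
\end{proof}

From here on, write $B_t:=B_t^r$ and $Y_t:=Y_t^r$. These depend only on the increments with indices in $(t-r,t+r]$. Set
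\[
b:=\P(B_0)\le q^k,\qquad\bar y:=\E Y_0\le1,\qquad\Delta:=\sum_{t=1}^{2r}\P(B_0\cap B_t).
\]

\begin{lemma}\label{lem:trunc}
We have $q^k\bar y\le\theta_k+C\err$, $\ b\ge\theta_k-C\err$ and $\Delta\le C\err$.
\end{lemma}

\begin{proof}
Let $V_j$ be the event that $S_m\in\mathcal N\cup\{0\}$ for some $|m|>j$. Then $\P(V_j)\le Cj^{1-d/2}$. Outside $V_r$, the two window sizes give the same $Y_0^w$ and the same $B_0^w$. The first bound follows, since $q^kr^{1-d/2}\le q^{(2-2/d)k}$. For the second, \eqref{eq:insert} gives
\[
\theta_k-b\le\P(E_0\cap V_r)\le q^k\big(\P(|\Omega|>r/2)+\P(V_{r/2})\big)\le Cq^kk^{d/2}r^{1-d/2}.
\]
Here we used that $|\Omega|>r/2$ forces one of the $k$ excursions to be longer than $r/(2k)$.

We turn to $\Delta$. The event $B_t$ requires $k$ returns to $S_t$ during $(t,t+r]$. So $\P(B_0\cap B_t)\le q^{2k}$ for $t>r$.

Let $1\le t\le r$. On $B_0\cap B_t$, the site $S_t$ is not visited during $[0,t)$. Moreover $S_t\notin\mathcal N$, since otherwise $0$ would be a previously visited neighbor of $S_t$ with more than $k$ visits in $[0,r]\subset[t-r,t+r]$. Thus $|S_t|_1\ge2$, and $t$ is determined by $S_t$. Using \eqref{eq:geom} when $|S_t|_1\le k$ and \eqref{eq:pair} otherwise, we get
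\[
\sum_{t=1}^r\P(B_0\cap B_t)\le Ck^d\rho_2^{2k}+2r(k+1)^2(q+C/k)^{2k-1}\le C\err .\qedhere
\]
\end{proof}

The last ingredient is an inequality of the type due to Suen \cite{Suen}.

\begin{lemma}\label{lem:suen}
For $0\le v\le3q^k$ and $m\ge0$,
\[
\E\prod_{t=1}^m\1_{B_t^{\rm c}}(1+vY_t)\le\exp\big\{m\big((vq^{-k}-1)\theta_k+C\err\big)+Crq^k\big\}.
\]
\end{lemma}

\begin{proof}
Let $F_m$ be the product, with $F_m:=1$ for $m\le0$. Put $f_m:=\E F_m$ and $\kappa:=(1+v)^{2r}=1+O(rq^k)$. Then $F_t\le\kappa F_s$ for $0\le t-s\le2r$, and $F_s$ is independent of $(B_t,Y_t)_{t\ge s+2r}$. For $t\ge1$,
\[
F_t\le F_{t-1}-F_{t-1}\1_{B_t}+vF_{t-1}Y_t,\qquad F_{t-1}\ge F_{t-2r}\Big(1-\sum_{t-2r<s<t}\1_{B_s}\Big).
\]
Taking expectations gives
\begin{align*}
f_t&\le f_{t-1}-bf_{t-2r}+\kappa\Delta f_{t-4r}+\kappa v\bar yf_{t-2r}\\
&\le(1-b/\kappa)f_{t-1}+\kappa(v\bar yf_{t-2r}+\Delta f_{t-4r}).
\end{align*}
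Choose $C_1$ so that, for all large $k$,
\[
-b/\kappa+\kappa e^{20rq^k}(v\bar y+\Delta)\le a:=v\bar y-b+C_1(\Delta+rq^{2k}).
\]
By \eqref{eq:small} and Lemma \ref{lem:trunc}, $|a|\le5q^k$ for large $k$. The bound $f_t\le e^{20rq^k+at}$ holds for $-4r\le t\le0$. It extends to all $t\ge1$ by induction, using the last two displays and $1+a\le e^a$. Finally, apply Lemma \ref{lem:trunc} to bound $a$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}
On $\{\xi^*(n)\le k\}$, none of the events $B_t$ with $r\le t\le n-r$ occurs. Lemma \ref{lem:suen} with $v=0$ therefore gives
\[
\log Z_n\le-n\theta_k+C(n\err+rq^k).
\]
For the lower bound take $v:=2\eta+\eta^2=2q^k+O(q^{2k})$, so that $(1+\eta\phi_t)^2\le1+v\phi_t$. By Lemma \ref{lem:refined}, the Cauchy--Schwarz inequality and Lemma \ref{lem:suen},
\begin{align*}
\frac1{Z_n}&\le\E\Big[\prod_{t=0}^n(1+v\phi_t);\ \xi^*(n)\le k\Big]\le(1+v)^{2r}\,\E\prod_{t=r}^{n-r}\1_{B_t^{\rm c}}(1+vY_t)\\
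&\le\exp\{n\theta_k+C(n\err+rq^k)\}.
\end{align*}
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

\subsection{Reduction to a bubble estimate}
Let $d\ge4$. Call a nearest-neighbor path \emph{admissible} if it visits no site more than $k$ times. Give a path of length $n$ the weight $(z/2d)^n$. Let $G_z(x)$ be the total weight of admissible paths from $0$ to $x$, and let
\[
\chi(z):=\sum_xG_z(x)=\sum_nZ_nz^n .
\]
By \eqref{eq:lambda}, this series has radius of convergence $z_c:=e^{\lambda_k}$ and diverges at $z_c$. By Proposition \ref{prop:key}, $1\le z_c\le2$ for large $k$.

Set $A:=(10/9)^{k/24}$. If $d\ge5$, let $z_*:=z_c$. If $d=4$, define $z_*\in(1/2,z_c)$ by $\chi(z_*)=e^{\sqrt A}$.

\begin{proposition}\label{prop:bubble}
For all large $k$ and all $z\in[1/2,z_*]$,
\begin{equation}\label{eq:boot}
\|G_z\|_2^2\le A,\qquad\sup_x|x|^2G_z(x)\le A,\qquad G_z(0)\le1.9 .
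\end{equation}
\end{proposition}

Under \eqref{eq:boot}, the admissible loops have total weight at most $0.9$. Cutting a path at its first $j$ visits to $x$ then shows that the admissible paths from $x'$ to $x''$ that visit $x$ at least $j\ge1$ times have total weight at most
\begin{equation}\label{eq:heavy}
0.9^{\,j-1}\,G_z(x-x')\,G_z(x''-x).
\end{equation}

We also need the Hammersley--Welsh bound \cite{HW}, in the form
\begin{equation}\label{eq:HW}
Z_nz_c^n\le e^{C\sqrt n},\qquad\text{with $C$ independent of $k$}.
\end{equation}
Its proof, by unfolding paths into bridges \cite[Section 3.1]{MS}, applies unchanged to admissible paths. It uses only that the class of paths is closed under four operations: taking subpaths, reversal, lattice symmetries, and concatenation of two paths that share only their common endpoint, which one of them visits only once. Admissible paths have all four properties.

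\begin{proof}[Proof of Theorem \ref{thm:exact} assuming Proposition \ref{prop:bubble}]
The lower bound is \eqref{eq:lambda}. For the upper bound we pass from the bubble estimate to pointwise bounds; see \cite{Hut} for a related passage for self-avoiding walk. Put $a_n:=Z_nz_*^n$ and $M_n:=\max_{j\le n}a_j$.

The difference $a_n^2-a_{2n}$ is the total weight of pairs of admissible paths of length $n$ whose concatenation is not admissible. Place the junction at $0$. For such a pair there are a site $x$ and $1\le i\le k$ such that the first path visits $x$ exactly $i$ times and the second visits it at least $k+1-i$ times. Cut the first path at its first visit to $x$, and the second at its last visit to $x$. Each of the two outer parts contributes at most $M_n$, and \eqref{eq:heavy} bounds the two inner parts. Hence
\[
a_n^2-a_{2n}\le M_n^2\,k\,0.9^{\,k-1}G_{z_*}(0)^2\|G_{z_*}\|_2^2\le M_n^2/A .
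\]
Applying this at an index where $M_n$ is attained gives $M_{2n}\ge(1-1/A)M_n^2$. By iteration,
\[
(1-1/A)M_{2^jn}\ge\big((1-1/A)M_n\big)^{2^j}.
\]
Since $z_*\le z_c$, the sequence $M_n$ grows subexponentially. It follows that $a_n\le(1-1/A)^{-1}$ for all $n$. This proves the theorem for $d\ge5$.

For $d=4$, write $z_*=z_ce^{-h}$, where $0<h\le\log4$. By the last bound and \eqref{eq:HW},
\[
e^{\sqrt A}=\sum_na_n\le\sum_n\min\big(2,e^{C\sqrt n-hn}\big)\le Ch^{-2}.
\]
So $h\le Ce^{-\sqrt A/2}$. For $n\le e^{\sqrt A/4}$ we conclude that $Z_nz_c^n=a_ne^{hn}\le1+C/A$.
\end{proof}

\subsection{The lace expansion}
For a path $\omega$ and $s<t$, set $U_{st}:=-1$ if $\omega_s=\omega_t$ and this site is visited more than $k$ times during $[s,t]$. Otherwise set $U_{st}:=0$. Then
\[
K[a,b]:=\prod_{a\le s<t\le b}(1+U_{st})
\]
is the indicator that $\omega[a,b]$ is admissible.

We recall the following algebraic identity, valid for arbitrary numbers $U_{st}$ (see \cite{BS} and \cite[Chapters 3--4]{Slade}):
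\begin{equation}\label{eq:lace}
K[0,n]=K[1,n]+\sum_{m=1}^nJ[0,m]K[m,n],\qquad J[0,m]=\sum_L\prod_{st\in L}U_{st}\prod_{st\in\mathcal C(L)}(1+U_{st}).
\end{equation}
Here $L$ ranges over the laces on $[0,m]$, and $\mathcal C(L)$ is a set of pairs in $[0,m]$ determined by $L$. The only lace with one edge is $\{0m\}$, and for it $\mathcal C(L)$ consists of all other pairs. A lace with $N\ge2$ edges $s_1t_1,\dots,s_Nt_N$ satisfies
\[
0=s_1<s_2<t_1\le s_3<t_2\le\dots\le s_N<t_{N-1}<t_N=m .
\]
These times cut $[0,m]$ into $2N-1$ closed intervals, which we call \emph{pieces}. The set $\mathcal C(L)$ contains every pair lying within a single piece.

Let $\Pi_z(x)$ be the weighted sum of $J[0,|\omega|]$ over paths $\omega$ of positive length from $0$ to $x$. Let $(-1)^N\Pi_z^{(N)}(x)$ be the contribution of laces with $N$ edges, so that $\Pi_z^{(N)}\ge0$. The function $\Pi_z^{(1)}$ is supported at $0$ and is at most $z\chi(z)$.

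\begin{lemma}\label{lem:diagram}
If $k$ is large and \eqref{eq:boot} holds, then $\sum_{N\ge2}\sum_x(1+|x|^2)\Pi_z^{(N)}(x)\le CA^{-4}$.
\end{lemma}

\begin{proof}
Write $G=G_z$ and $\widetilde G(v):=\sup_xG(x)G(v-x)\ge G(v)$. We have $\widetilde G^2\le G^2*G^2$ and $|v|\le2\max(|x|,|v-x|)$. Hence \eqref{eq:boot} gives
\begin{equation}\label{eq:norms}
\|\widetilde G\|_\infty\le\|\widetilde G\|_2\le A,\qquad\sup_v|v|^2\widetilde G(v)\le4A^2 .
\end{equation}

Consider a path and a lace contributing to $\Pi_z^{(N)}(x)$. Put $x_i:=\omega_{s_i}=\omega_{t_i}$, so that $x_1=0$ and $x_N=x$. Each piece carries an admissible path joining two of the $x_i$. The pieces form a multigraph $\mathcal G_N$ on $\{1,\dots,N\}$ with the following lines: $(i,i+1)$ for $1\le i<N$, $(i-1,i+1)$ for $1<i<N$, and one additional copy of each of $(1,2)$ and $(N-1,N)$.

The interval $[s_i,t_i]$ consists of at most three pieces, and one of them visits $x_i$ at least $k/3$ times. By \eqref{eq:heavy}, such a piece contributes at most $0.9^{\,k/3-1}\widetilde G$. Every other piece contributes at most $\widetilde G$. The intervals $[s_i,t_i]$ with $i$ odd have no piece in common, and there are at least $N/2$ of them. Since $(3\cdot0.9^{\,k/3-1})^{1/2}\le2A^{-4}<1$,
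\[
\Pi_z^{(N)}(x)\le(2A^{-4})^N\sum_{x_2,\dots,x_{N-1}}\ \prod_{(i,i')\in\mathcal G_N}\widetilde G(x_i-x_{i'}).
\]

Remove one line $(j,j+1)$ from $\mathcal G_N$. The remaining lines can be grouped in pairs as follows. Each $i\in[2,j]$ has two lines to smaller vertices, each $i\in[j+1,N-1]$ has two lines to larger vertices, and two lines join $[1,j]$ to $[j+1,N]$. Splitting each pair partitions these lines into two spanning trees. By Cauchy--Schwarz, the sum of their product over $x_2,\dots,x_N$ is at most $\|\widetilde G\|_2^{2N-2}$.

Now use $|x_N|^2\le(N-1)\sum_j|x_{j+1}-x_j|^2$, and in the $j$th term bound the removed line by \eqref{eq:norms}. We obtain
\[
\sum_x(1+|x|^2)\Pi_z^{(N)}(x)\le(2A^{-4})^N\cdot4N^2A^2\cdot A^{2N-2}=4N^2(2A^{-2})^N .
\]
Summing over $N\ge2$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bubble}}
We use the bootstrap method \cite[Chapter 5]{Slade}. Recall that
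\[
g(0)=\int_{[-\pi,\pi]^d}\frac1{1-\widehat D(\zeta)}\,\frac{d\zeta}{(2\pi)^d},\qquad\widehat D(\zeta):=\frac1d\sum_{j=1}^d\cos\zeta_j .
\]
By Jensen's inequality this integral is nonincreasing in $d$, so $g(0)<1.6$.

The three quantities in \eqref{eq:boot} are continuous in $z<z_c$, because $\sum_nn^2Z_nz^n$ converges there. At $z=1/2$ they are at most $4$, $6$ and $g(0)$, respectively. It therefore suffices to show that, for $z\in[1/2,z_*)$, the bounds \eqref{eq:boot} imply the same bounds with right sides $A/2$, $A/2$ and $1.8$. The endpoint $z_*$ then follows by monotone convergence.

Assume \eqref{eq:boot}. The factors $J[0,m]$ and $K[m,n]$ depend only on the increments of $\omega[0,m]$ and $\omega[m,n]$, respectively. By Lemma \ref{lem:diagram} we may sum \eqref{eq:lace} over all paths, with absolute convergence. In Fourier variables this gives
\[
\widehat G_z=1/\Phi,\qquad\Phi:=1-z\widehat D-\widehat\Pi_z,\qquad\Phi(0)=1/\chi(z).
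\]
The function $\Pi_z$ is even, $\sum_x|x|^2|\Pi_z(x)|\le CA^{-4}$, and $1-\widehat D(\zeta)\ge c|\zeta|^2$. Therefore
\[
\Phi(\zeta)\ge\frac1{\chi(z)}+(z-CA^{-4})\big(1-\widehat D(\zeta)\big),\qquad|\partial_j\Phi(\zeta)|\le C|\zeta|,\qquad|\partial_j^2\Phi(\zeta)|\le C .
\]
For $z\ge1$ this gives $G_z(0)\le g(0)/(1-CA^{-4})\le1.8$. For $z\le1$ we have $G_z(0)\le g(0)$ directly.

Moreover, both $\widehat G_z^{\,2}$ and $|\partial_j^2\widehat G_z|$ are at most $C(\chi(z)^{-1}+|\zeta|^2)^{-2}$. By Parseval's identity and Fourier inversion,
\[
\|G_z\|_2^2+\sup_x|x|^2G_z(x)\le C\int_{[-\pi,\pi]^d}\frac{d\zeta}{(\chi(z)^{-1}+|\zeta|^2)^2}.
\]
The right side is at most $C$ if $d\ge5$, and at most $C\log(2+\chi(z))\le C\sqrt A$ if $d=4$. In both cases it is at most $A/2$ for large $k$. \qed

\begin{thebibliography}{99}

\bibitem{BS} D. Brydges and T. Spencer, Self-avoiding walk in 5 or more dimensions, \emph{Comm. Math. Phys.} \textbf{97} (1985), 125--148.

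\bibitem{CFR} E. Cs\'aki, A. F\"oldes and P. R\'ev\'esz, Joint asymptotic behavior of local and occupation times, arXiv:math/0511049.

\bibitem{CFRRS} E. Cs\'aki, A. F\"oldes, P. R\'ev\'esz, J. Rosen and Z. Shi, Frequently visited sets for random walks, \emph{Stochastic Process. Appl.} \textbf{115} (2005), 1503--1517.

\bibitem{ES} P. Erd\H os and J. Spencer, Lopsided Lov\'asz local lemma and Latin transversals, \emph{Discrete Appl. Math.} \textbf{30} (1991), 151--154.

\bibitem{ET} P. Erd\H os and S. J. Taylor, Some problems concerning the structure of random walk paths, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{11} (1960), 137--162.

\bibitem{GBF} A. J. Guttmann, C. Byrnes and N. E. Frankel, A generalised self-avoiding walk, \emph{J. Phys. A} \textbf{17} (1984).

\bibitem{HW} J. M. Hammersley and D. J. A. Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, \emph{Quart. J. Math.} \textbf{13} (1962), 108--110.

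\bibitem{HSS} T. Hara, G. Slade and A. D. Sokal, New lower bounds on the self-avoiding-walk connective constant, \emph{J. Stat. Phys.} \textbf{72} (1993), 479--517.

\bibitem{Hut} T. Hutchcroft, Self-avoiding walk on nonunimodular transitive graphs, \emph{Ann. Probab.} \textbf{47} (2019), 2801--2829.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{LZ1} X. Li and Y. Zheng, Large deviations for maximum local time of simple random walk in dimensions $d\ge3$, arXiv:2604.10214.

\bibitem{LZ2} X. Li and Y. Zheng, Loop pruning and downward deviations for maximum local time of discrete-time simple random walks, arXiv:2605.16086.

\bibitem{MS} N. Madras and G. Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, 1993.

\bibitem{Slade} G. Slade, \emph{The Lace Expansion and its Applications}, Lecture Notes in Math. 1879, Springer, 2006.

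\bibitem{Spitzer} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\bibitem{Suen} W.-C. S. Suen, A correlation inequality and a Poisson limit theorem for nonoverlapping balanced subgraphs of a random graph, \emph{Random Structures Algorithms} \textbf{1} (1990), 231--242.

\bibitem{Watson} G. N. Watson, Three triple integrals, \emph{Quart. J. Math.} \textbf{10} (1939), 266--276.

\bibitem{Woess} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
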